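\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\def\o{\otimes}
\def\bx{\boxtimes}
\def\tr{\triangleright}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\EE{{\mathbb E}}
\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}
\def\Proof{\noindent{\em Proof}\,:\ }
\def\qed{\hfill{\it Q.e.d.}\medskip}

\begin{document}
\title{\bf Almost Multiplicative Isometries and Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a group chunk theorem for unitary fusion categories. Suppose that an array of $6j$-symbols satisfies the pentagon and orthogonality relations up to a small mean error, no fusion ring, unit or duality being given. Then it agrees, up to a small mean error, with almost all of a unitary fusion category, and this category is unique. The thresholds are independent of the number of labels and of all dimensions. For a single label we obtain almost multiplicative unitaries that are close to corners of multiplicative partial isometries but far from all multiplicative unitaries of comparable size.
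\end{abstract}

\section{Introduction}

The pentagon equation $V_{23}V_{12}=V_{12}V_{13}V_{23}$ reconstructs a quantum symmetry from a single operator. In finite dimensions its unitary solutions give $C^*$-Hopf algebras \cite{BaSk}. B\"ohm and Szlach\'anyi \cite{BSz} extended this to multiplicative partial isometries (MPI's), the regular ones giving weak $C^*$-Hopf algebras. The $6j$-symbols of any unitary fusion category form such an operator.

In this paper we ask what can be reconstructed if the equations hold only on average. The model is Weil's theorem \cite{W} that a generically defined associative law comes from a group, together with its finite analogues for multiplication tables that are associative on most triples (see \cite{GL} for the history). We start from a finite set of weighted labels, a Hilbert space for each triple of labels, and an array of $6j$-symbols. We assume that the pentagon equation and the three orthogonality relations hold up to a small mean error. A small proportion of the data may thus be missing or entirely wrong, and the multiplicities need not define an associative ring.

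Our result, Theorem \ref{main}, is that such data always approximate almost all of a unique unitary fusion category, uniformly in their size. The missing objects have to be constructed. They may include the unit, and they may be far more numerous than the given ones: in Section 7 a single label leads to a category with $q$ simple objects, for any large prime power $q$.

The closest earlier results are the following. Ocneanu rigidity \cite{ENO} says that exact solutions with given fusion rules are isolated. Dr\'apal \cite{Dr} showed that a finite group is determined by most of its table, and Gowers and Hatami \cite{GH} corrected mean square errors in representations of a given group. Kitaev \cite{Ki} proved that an almost idempotent quantum channel determines a $C^*$-algebra. His theorem is our main tool, and the idea of finding fusion spaces from a channel that adds a boundary layer and traces it out is also his. Our use of the Choi--Effros product follows \cite{NY}.

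After the definitions in Section 2, we turn mean errors into uniform errors in Section 3. Section 4 constructs a tensor category in the limit of vanishing error, and Section 5 shows that it is an ultraproduct of finite categories. We claim no novelty for the three auxiliary lemmas there. Section 6 proves the theorem and Section 7 applies it to almost multiplicative unitaries.

The proof gives no explicit thresholds. We also leave open the case of almost multiplicative unitaries that violate the orthogonality relations and would first have to be decomposed into sectors.

\section{Chunks and their completions}

Let $I$ be a finite set of labels with weights $d_a>0$. Put $D=\sum d_a^2$ and $\mu(a)=d_a^2/D$. Let $H_{ab}^c$ be Hilbert spaces of finite dimensions $N_{ab}^c$ such that
\begin{equation}\label{sub}
\sum_cN_{ab}^cd_c\le d_ad_b,\qquad \sum_bN_{ab}^cd_b\le d_ad_c,\qquad \sum_aN_{ab}^cd_a\le d_bd_c .
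\end{equation}
If the edges $(ij)$, $i<j$, of a simplex have labels $a_{ij}$, we write $d_{ij}$ for their weights and $H_{ijk}=H_{a_{ij}a_{jk}}^{a_{ik}}$. The Hilbert space of a triangulated $k$-gon is the sum, over all labellings, of the tensor products of its triangle spaces. For an operator $Z$ on it put
\begin{equation}\label{tau}
\tau(Z)=D^{1-k}\sum d_{p_1}\cdots d_{p_k}\Tr Z_{p_1\dots p_k},
\end{equation}
where $Z_{p_1\dots p_k}$ is the diagonal block with the given boundary labels. For operators preserving the boundary labels we use the norms $\|Z\|_r=\tau(|Z|^r)^{1/r}$, $r=1,2$. The operator norm is $\|Z\|$.

A triangle with boundary edges $p,q$ and third edge $r$ is removed by the partial trace
\begin{equation}\label{E}
E=\sum_{p,q}\frac{d_pd_q}{d_rD}\Tr ,
\end{equation}
applied to the diagonal blocks. By (\ref{sub}), each value of $p$ has total weight at most $\mu(p)$ in this sum, and similarly for $q$. So $E$ is a completely positive contraction, and $\tau\circ E=\tau$. In particular $\tau(1)\le1$, and adding a triangle gives $\|Z\o1\|_2\le\|Z\|_2$.

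An array of $6j$-symbols is an operator
\[
F=F_{0123}\colon\ \bigoplus_{a_{02}}H_{012}\o H_{023}\to\bigoplus_{a_{13}}H_{013}\o H_{123}
\]
preserving the other four labels. Regard $t=(d_{02}d_{13})^{-1/2}F$ as a tensor with one leg for each face of the tetrahedron. Grouping the legs in the other two ways we obtain
\begin{align*}
F'&=(d_{12}d_{03})^{1/2}t\colon\ \bigoplus_{a_{12}}H_{012}\o\bar H_{123}\to\bigoplus_{a_{03}}H_{013}\o\bar H_{023},\\
F''&=(d_{01}d_{23})^{1/2}t\colon\ \bigoplus_{a_{01}}H_{012}\o\bar H_{013}\to\bigoplus_{a_{23}}\bar H_{023}\o H_{123}.
\end{align*}
For these operators the four preserved labels serve as boundary in (\ref{tau}). Regrouping preserves $\|\ \|_2$, whose square is $D^{-3}\sum\prod_{i<j}d_{ij}\,|t|^2$.

\begin{defi}
The data $(I,d,H,F)$ are an {\em $\eps$-chunk} if (\ref{sub}) holds, $\|F\|\le1$, and
\begin{gather}
\|F\|_1,\ \|F'\|_1,\ \|F''\|_1\ \ge\ 1-\eps,\label{orth}\\
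\|F_{0124}F_{0234}-F_{1234}F_{0134}F_{0123}\|_2\ \le\ \eps .\label{penta}
\end{gather}
\end{defi}

Condition (\ref{orth}) is the mean form of the orthogonality relations. Indeed, if $M$ is one of $F,F',F''$ or their adjoints, then
\begin{equation}\label{unit}
\|\,|M|-1\|_2^2=\|M\|_2^2-2\|M\|_1+\tau(1)\le2\eps .
\end{equation}

A unitary fusion category $\C$ gives a $0$-chunk. The labels are its simple objects, the weights are their dimensions $\tilde d_a$, the triangle spaces are $\C(c,a\o b)$, and the $6j$-symbols are given by its associator $\tilde F$. We put $\tilde D=\sum\tilde d_a^2$ and $\tilde\mu(a)=\tilde d_a^2/\tilde D$. Compressing these data to subspaces of trace close to $1$ gives an $\eps$-chunk with small $\eps$. We aim at the converse.

\begin{defi}\label{compl}
A {\em $\delta$-completion} of a chunk consists of a unitary fusion category $\C$, a subset $I_*\subset I$ identified with a set of inequivalent simple objects, and partial isometries $j\colon\C(c,a\o b)\to H_{ab}^c$ for $a,b,c\in I_*$. With $j=0$ for all other labels, we require
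\begin{gather*}
\mu(I_*)\ge1-\delta,\qquad|\tilde D/D-1|\le\delta,\qquad|\tilde d_a/d_a-1|\le\delta\quad(a\in I_*),\\
\tau(jj^*)\ge1-\delta,\qquad\|F-(j\o j)\tilde F(j\o j)^*\|_2\le\delta .
\end{gather*}
\end{defi}

\section{Mean errors and uniform errors}

From now on we fix a sequence of $\eps_n$-chunks with $\eps_n\to0$ and usually suppress $n$. Limits, and the phrase ``almost all $n$'', refer to a fixed free ultrafilter. We write $A\approx B$ if $\|A-B\|\to0$. Unspecified operators stand for arbitrary bounded sequences, so our estimates are uniform on unit balls.

We work with $I\times I$-graded Hilbert spaces, grade preserving operators, and the product $({\cal H}\o{\cal K})_{xz}=\bigoplus_y{\cal H}_{xy}\o{\cal K}_{yz}$. Each label $a$ gives two {\em letters} $a$, $\bar a$, with graded spaces
\[
[a]_{xx'}=H_{xa}^{x'},\qquad[\bar a]_{xx'}=\bar H_{x'a}^{x}.
\]
An {\em object} is a formal sum $X=\bigoplus_wM_w\o w$ of words in these letters, with finite dimensional multiplicity spaces $M_w$. The lengths of the words must be bounded independently of $n$, but the multiplicities need not be. The space $[X]$ is defined by sums and tensor products, and the empty word is denoted by $\bf1$. Put $R=\bigoplus_aa$ and $\bar R=\bigoplus_a\bar a$.

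Let $G_{yx}=\bigoplus_sH_{sy}^x$. We define contractions
\[
U_X\colon G\o[X]\to[X]\o G .
\]
For $X=R$ take $U_R=F$. For $X=\bar R$ take $U_{\bar R}=\Omega^*$, where $F'=\Omega|F'|$ is the polar decomposition. Thus $\|\Omega-F'\|_2\to0$ by (\ref{unit}). These operators are diagonal in the letter, and we extend them additively and by $U_{ww'}=(1\o U_{w'})(U_w\o1)$. With $E$ removing the factor $G$, put
\begin{equation}
Q(T)=E\big(U_{X'}^*(T\o1)U_X\big),\qquad T\colon[X]\to[X'].
\end{equation}

The spaces $G$ and $[R]$ are both $\bigoplus H_{sy}^x$. They differ only in whether $y$ or $s$ is the left grade, and $E$ is the same for both. We write $E_G$, $E_R$ when both occur. Since $U_X$ preserves $s$, it is also an operator
\[
\hat U_X\colon[R\o X]\to[X\tr R],\qquad X\tr R:=\bigoplus_{y'}\Big(\bigoplus_y[X]_{yy'}\Big)\o y' .
\]
The following operator on $G\o[R]\o[X]$ is, for $X=R$, the difference in (\ref{penta}):
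\begin{equation}
\Pi_X=U_{X\tr R}(1_G\o\hat U_X)-(\hat U_X\o1_G)U_{R\o X}.
\end{equation}
A label preserving operator on $\bigoplus H_{ab}^c$ acts on $[R]$ and, by conjugation, on $[\bar R]$. We denote by $\tau_b$ the partial trace (\ref{E}) of a triangle onto its edge $b$.

\begin{lem}\label{err}
There is a label preserving $e\ge0$ on $\bigoplus H_{ab}^c$ with $\tau(e)\to0$ and the following property. If $K$ is a label preserving projection with $\|KeK\|\le\eta$, then for $L=R,\bar R$
\begin{align}
\big\|K\big(E(U_L^*(1\o Z)U_L)-1\o E(Z)\big)K\big\|&\le\eta\|Z\|,\label{e1}\\
\big\|K\big(Q(T)-\textstyle\sum_b\tau_b(T)1_b\big)K\big\|&\le\eta\|T\|,\label{e2}\\
\|KE_RE_G(\Pi_L^*\Pi_L)K\|&\le\eta .\label{e3}
\end{align}
Here $K$ and $T$ act on $[L]$, and $Z$ acts on $G\o{\cal K}$ for any graded space $\cal K$.
\end{lem}

\Proof For a letter $\ell$ of $L$ with label $b$, the blocks of $U_L$ map $H_{sy}^x\o[\ell]_{xx'}$ to $[\ell]_{yy'}\o H_{sy'}^{x'}$. Regroup the legs of $(d_xd_{y'})^{-1/2}U_L$, with factors $(d_yd_{x'})^{1/2}$ and $(d_sd_b)^{1/2}$ respectively, to get
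\begin{align*}
M_1&\colon\ \bigoplus_{x'}[\ell]_{xx'}\o\bar H_{sy'}^{x'}\to\bigoplus_y\bar H_{sy}^x\o[\ell]_{yy'},\\
M_2&\colon\ \bigoplus_{b}[\ell]_{xx'}\o\overline{[\ell]}_{yy'}\to\bigoplus_s\bar H_{sy}^x\o H_{sy'}^{x'}.
\end{align*}
Up to transposition and conjugation these are $F',F''$ if $L=R$, and are within $\|\Omega-F'\|_2$ of $F,F''$ if $L=\bar R$. So $Y_i=M_i^*M_i-1$ satisfies $\|Y_i\|_1\to0$. For $\xi\in[\ell]_{xx'}$ put
\begin{gather*}
\Lambda\xi=\sum\Big(\frac{d_sd_y}{d_xD}\Big)^{1/2}\bar g\o U_L(g\o\xi),\\
\Lambda_1\xi=\sum\Big(\frac{d_sd_{y'}}{d_{x'}D}\Big)^{1/2}\xi\o\bar g'\o g',\qquad
\Lambda_2\xi=\sum\Big(\frac{d_yd_{y'}}{d_bD}\Big)^{1/2}\xi\o\bar h\o h,
\end{gather*}
summing over the free labels and over orthonormal bases $g$, $g'$, $h$ of $H_{sy}^x$, $H_{sy'}^{x'}$, $[\ell]_{yy'}$. Comparing coefficients gives $\Lambda=(M_i\o1)\Lambda_i$, up to the order of the factors. Hence the differences in (\ref{e1}) and (\ref{e2}) are $\Lambda_1^*(Y_1\o Z)\Lambda_1$ and $\Lambda_2^*(Y_2\o T)\Lambda_2$. The two bounds therefore hold once $e$ dominates the operators $\Lambda_i^*(|Y_i|\o1)\Lambda_i$. These preserve the labels and have traces $\|Y_i\|_1$.

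For (\ref{e3}) we add the operators $E_RE_G(\Pi_L^*\Pi_L)$ to $e$. It remains to see that $\|\Pi_{\bar R}\|_2\to0$. By (\ref{penta}) and (\ref{unit}),
\[
\|F_{0234}F_{0123}^*-F_{0124}^*F_{1234}F_{0134}\|_2\to0 .
\]
Transpose the legs $(034)$ and $(234)$ and multiply by $(d_{23}d_{04}/d_{03}d_{24})^{1/2}$. This preserves $\|\ \|_2$ and turns each $F_{ij34}$ into $F'_{ij34}$, the weights $d_{13},d_{14}$ cancelling. Taking adjoints we get
\[
\|F_{0123}F'^*_{0234}-F'^*_{1234}F'^*_{0134}F_{0124}\|_2\to0 .
\]
This is $\Pi_{\bar R}$ with $F'$ in place of $\Omega$. Replace the three $F'$ by $\Omega$, one at a time and $F'_{0134}$ first. Each replacement costs at most $\|\Omega-F'\|_2$, because the other factors are contractions. For the first replacement one sees this after undoing the transposition, which turns $F'_{1234}$ back into $F_{1234}$. \qed

Define $c\colon[{\bf1}]\to[\bar R\o R]$ by $c_x=\sum(d_sd_y/d_xD)^{1/2}\,\bar g\o g$, summed as in $\Lambda$. Then $(c^*\o1)(1\o Z)(c\o1)=E_R(Z)$. Put $\varphi(x)={\rm Re}\,\langle c_x,Q(c)_x\rangle\le1$. In $\sum\mu(x)\varphi(x)$ the tensors $\bar\Omega$ and $F$ are contracted along all four legs with weight $D^{-3}d_{01}d_{23}(d_{02}d_{12}d_{03}d_{13})^{1/2}$. So this sum is $\tau(\Omega^*F')=\|F'\|_1$.

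We now discard the bad part of the data. Let $\eta\to0$ slowly enough, and let $K^0$ be the spectral projection of $e$ for $[0,\eta]$, so that $\tau(K^0)\to1$. Consider six functions of a label: the three partial traces of $K^0$ onto an edge, the partial traces $EE(F^*F)$ and $EE(FF^*)$ onto the edge $(03)$, and $\varphi$. They are at most $1$ and their $\mu$-averages tend to $1$. Hence the set $I_0$ on which they all exceed $1-\eta$ has $\mu(I_0)\to1$.

Let $K$ be the part of $K^0$ with all three labels in $I_0$. By the remark after (\ref{E}), its three partial traces are at least $1-\eta-2\mu(I\setminus I_0)$ on $I_0$. We extend $K$ to all $[X]$ by sums and tensor products. On $[{\bf1}]$ it is the indicator function of $I_0$.

An operator $Z$ defined on $G\o[X]$ or $[R]\o[X]$ is {\em null} if $KE(Z^*Z)K\approx0$. On $G\o[R]\o[X]$ we use $E_RE_G$ instead of $E$. Null operators form a left ideal. By the Schwarz inequality, $KE(A^*B)K$ is asymptotically unchanged when null operators are added to $A$ or $B$.

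\begin{lem}
For every object $X$ the operator $\Pi_X$ is null, and
\begin{align}
KQ(K)K&\approx K,\label{A}\\
KE\big(U_X^*(1\o Z)U_X\big)K&\approx K\o E(Z).\label{B}
\end{align}
In particular $((1-K)\o1)U_X$ is null.
\end{lem}

\Proof All operators $U_X$ and $\Pi_X$ are diagonal in the words, so we may use induction on the length. Formula (\ref{B}) follows by iterating (\ref{e1}). For $\bf1$, (\ref{A}) holds by the choice of $I_0$, and for letters it is (\ref{e2}) with $T=K$. For a word $ww'$ put $Z=U_{w'}^*(K\o1)U_{w'}$ and use
\[
0\le1-K\o Z\le(1-K)\o1+1\o(1-Z)
\]
together with (\ref{A}) for $w,w'$ and (\ref{B}) for $w$. Finally,
\[
\Pi_{ww'}=(1\o\Pi_{w'})(1_G\o\hat U_w\o1)+A(\Pi_w\o1)
\]
with a contraction $A$. The second term is null by induction. The first is null by (\ref{B}) with $Z=E_G(\Pi_{w'}^*\Pi_{w'})$. \qed

\section{The limit category}

For operators $T=KTK$ put $P(T)=KQ(T)K$. This is a completely positive contraction, and $P(K)\approx K$.

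\begin{lem}\label{P}
We have $P(K\o T)\approx K\o P(T)$, $P(T\o K)\approx P(T)\o K$, and $P^2(T)\approx P(T)$.
\end{lem}

\Proof For the first relation, drop the inner $K$ by (\ref{A}) and apply (\ref{B}). For the second, $Q(T\o K)=E(U^*(T\o Z)U)$ with $Z=U^*(K\o1)U$. By (\ref{B}) and (\ref{A}), $(1\o(1-Z))U$ is null, so $Z$ may be replaced by $1$.

For the third we first show that
\begin{equation}\label{comm}
KE_R(Q(Z))K\approx KQ(E_R(Z))K,\qquad Z\colon[R\o X]\to[R\o X'].
\end{equation}
Put $Z_1=U_{X'}^*(Z\o1)U_X$. Then $Q(E_RZ)=E_GE_R(Z_1)$. By cyclicity of the trace on the quadrilateral,
\[
E_R(QZ)=E_RE_G(F^*Z_1F)=E_GE_R(Z_1FF^*).
\]
Since $EE(1-FF^*)\to0$ uniformly on $I_0$, (\ref{comm}) follows.

Now $Q(T)=E_R(\hat U^*(T\tr1)\hat U)$, where $T\tr1$ acts on the multiplicity spaces. Using (\ref{A}), (\ref{comm}) and the nullity of $\Pi$, in this order,
\begin{align*}
P^2(T)&\approx KQ(Q(T))K\approx KE_RQ\big(\hat U^*(T\tr1)\hat U\big)K\\
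&\approx KE_R\big(\hat U^*(T\tr Q(1_R))\hat U\big)K .
\end{align*}
The operator $(1\o(1-Q(1_R)))\hat U$ is null by (\ref{B}), since $E_RQ(1_R)=EE(F^*F)\to1$ uniformly on $I_0$. So the last expression is $\approx P(T)$. \qed

\begin{lem}\label{cu}
We have $P(KcK)\approx KcK$. Moreover, $u_X:=P(K\hat U_XK)$ differs from $\hat U_X$ by a null operator.
\end{lem}

\Proof On $I_0$ both $\|(1-K)c_x\|$ and $1-\varphi(x)$ tend to $0$ uniformly. Also $Q(c-KcK)_x\to0$ there, since $\mu(I_0)\to1$. So $P(KcK)_x$ and $Kc_x$ are vectors of norm at most $1$ whose inner product tends to $1$.

Since $\Pi_X$ is null, $Q(\hat U_X)$ differs from $(1\o Q(1_R))\hat U_X$ by a null operator, and hence from $\hat U_X$ by one. By (\ref{A}), $u_X\approx KQ(\hat U_X)K$. The two outer projections are harmless: $1-K$ is null on $[R]\o[X]$, and $(1-K)\hat U_X$ is null by (\ref{B}). \qed

On bounded sequences modulo $\approx$, the map $P$ is thus a unital completely positive idempotent. We apply \cite[Theorem 3.1]{CE} and its proof to direct sums of objects. The fixed points of $P$ form a $C^*$-category under $A\circ B=P(AB)$, and
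\begin{equation}\label{CE}
P(ATB)=A\circ P(T)\circ B
\end{equation}
for fixed $A,B$ and arbitrary $T$. Put $A\bx B=P(A\o B)$. By Lemma \ref{P}, $A\mapsto A\bx1$ and $B\mapsto1\bx B$ are functors, and their composite in either order is $A\bx B$. Adjoining subobjects we obtain a strict $C^*$-tensor category $\D$.

In $\D$ we have the isometry $c\colon{\bf1}\to\bar R\bx R$ and the contractions $u_X\colon R\bx X\to X\tr R$. Define
\[
\EE\colon\End(R\bx X)\to\End(X),\qquad\EE(T)=(c^*\bx1)\circ(1\bx T)\circ(c\bx1).
\]
By (\ref{CE}),
\begin{equation}\label{EP}
\EE(P(T))=P(E(T)).
\end{equation}
On $[{\bf1}]$ the map $P$ is asymptotically the $\mu$-average. Therefore $\End({\bf1})=\mathbb C$, and for operators on the $(k+2)$-gon $[R^{\o k}]$
\begin{equation}\label{state}
\EE^k(P(T))=\lim\tau(T).
\end{equation}
By (\ref{e2}), $\End(R)$ consists of the bounded sequences of functions on $I_0$.

\begin{prop}\label{slide}
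Every object of $\D$ is a subobject of a multiple $M\o S$ of $S=\bar R\bx R$. If $z_X\in\End(X\bx W)$ is natural in $X$ and $z_{M\o X}=1_M\o z_X$, then
\begin{equation}\label{hs}
\EE(z_{R\bx X})=1_X\bx\EE(z_R).
\end{equation}
\end{prop}

\Proof It suffices to treat objects $X,W$ in the sense of Section 3. By (\ref{EP}), Lemma \ref{cu} and (\ref{B}), we have $\EE(u_X^*\circ u_X)=1$. So $(1\bx u_X)\circ(c\bx1)$ is an isometry from $X$ to $\bar R\bx(X\tr R)$, which is contained in a multiple of $S$.

The positive contraction $1-u_X^*\circ u_X$ is annihilated by $\EE$. By the Schwarz inequality and naturality,
\[
\EE(z_{R\bx X})=\EE\big((u_X^*\bx1)\circ z_{X\tr R}\circ(u_X\bx1)\big)=P\big(KE(U_X^*(1\o z_R)U_X)K\big).
\]
By (\ref{B}) and Lemma \ref{P} this is $1\bx\EE(z_R)$. \qed

\section{From the limit to finite categories}

The ultraproduct $\prod\C_n$ of $C^*$-categories has all sequences of objects as its objects, and bounded sequences modulo $\approx$ as its morphisms. We begin with two forms of the averaging argument of \cite{Jo,Ka}. ``Ucp'' means unital and completely positive.

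\begin{lem}\label{lift}
(a) Let $\theta_n\colon B_n\o B_n'\to A_n$ be ucp maps of finite dimensional $C^*$-algebras whose ultraproduct is multiplicative on each of the two factors. Then there are $^*$-homomorphisms $\theta_n'$ with $\|\theta_n-\theta_n'\|_{cb}\to0$.

(b) A natural transformation between ultraproducts of multilinear $^*$-functors of finite semisimple $C^*$-categories is an ultraproduct of natural transformations. These can be chosen unitary if it is unitary.
\end{lem}

\Proof (a) Write $\theta=v^*\pi(\cdot)v$, where $\pi$ is a homomorphism into matrices over $A$ and $v$ is an isometry over $A$. For unitary $g$,
\[
\|(1-vv^*)\pi(g)v\|^2=\|1-\theta(g)^*\theta(g)\|.
\]
So $vv^*$ asymptotically commutes with $\pi(g\o g')$, uniformly in the unitaries $g,g'$. Averaging over them and taking a spectral projection gives $p\approx vv^*$ commuting with $\pi$. Replace $v$ by the polar part of $pv$.

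(b) Lift the component at a sequence of generators, and average it over the product of their unitary groups. This gives exact intertwiners, which extend uniquely to natural transformations. Doing the same for any larger generators gives transformations that agree asymptotically with these on the original generators, hence everywhere. For unitarity take polar parts. \qed

We use the following theorem of Kitaev \cite{Ki}. {\em If $\Phi$ is a ucp map on a matrix algebra $A$ and $\eta=\|\Phi^2-\Phi\|_{cb}$ is small enough, then there are a finite dimensional $C^*$-algebra $B$ and ucp maps $\Delta\colon B\to A$, $\Upsilon\colon A\to B$ with $\|\Upsilon\Delta-1\|_{cb}=O(\eta)$ and $\|\Delta\Upsilon-\Phi\|_{cb}=O(\eta)$. The constants are absolute.}

\begin{prop}\label{fin}
There are finite semisimple $C^*$-categories $\C_n$ with bilinear $^*$-functors $\o$, unitary natural associators $\alpha_n$, and simple objects ${\bf1}$ with ${\bf1}\o X\cong X\cong X\o{\bf1}$ naturally, such that $\D\simeq\prod\C_n$ as tensor categories. The $\alpha_n$ satisfy the pentagon equation up to an error tending to $0$ in norm.
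\end{prop}

\Proof Since multiplicities were arbitrary, Lemma \ref{P} gives $\|P^2-P\|_{cb}\to0$ on $K[S]$. Normalize $P$ to be unital, and extend it to all operators on $K[S]$ by first taking the grade preserving part. Kitaev's theorem gives algebras $B_n$ and unital complete order isomorphisms, hence $^*$-isomorphisms,
\[
\End_\D(M\o S)\cong\prod\End(M_n)\o B_n .
\]
Let $\C_n$ be the category of projections in matrices over $B_n$. Projections lift, so $\D\simeq\prod\C_n$ by Proposition \ref{slide}.

Choose an isometry $v\colon S\bx S\to M\o S$ and lift its range to projections $q_n$. The maps
\[
x\o y\mapsto q_n\Upsilon\big(v(\Delta x\o\Delta y)v^*\big)q_n
\]
on $B_n\o B_n$ represent $\bx$. After normalization they satisfy the hypothesis of Lemma \ref{lift}(a). The resulting homomorphisms define $\o$. As the correction is small in cb-norm, the ultraproduct of these functors is naturally isomorphic to $\bx$ on all multiples of $S$. The associativity and unit isomorphisms lift by Lemma \ref{lift}(b). \qed

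The next argument is Newton's method, with the homotopy used for Ocneanu rigidity in \cite{ENO}.

\begin{lem}\label{newton}
There are unitary natural $\alpha_n'\approx\alpha_n$ satisfying the pentagon equation exactly. Any two such sequences define unitarily equivalent tensor categories for almost all $n$.
\end{lem}

\Proof Let $C^k$ be the space of natural endomorphisms of the $k$-fold tensor product on $\C_n$. Inserting an associator $\alpha$ in a fixed way into the formula
\[
(\partial z)_{X_0,\dots,X_k}=1\o z_{X_1,\dots,X_k}+\sum_{i=1}^k(-1)^iz_{\dots,X_{i-1}\o X_i,\dots}+(-1)^{k+1}z_{X_0,\dots,X_{k-1}}\o1
\]
defines $\partial_\alpha\colon C^k\to C^{k+1}$. Lifting $c$ to isometries defines $\EE$ on $\C_n$, and with it $^*$-preserving contractions $(hz)_{X_1,\dots,X_k}=\EE(z_{R,X_1,\dots,X_k})$.

In $\D$ the first term of $h\partial z$ is $z$, and the others cancel against $\partial hz$. For the second term this is (\ref{hs}). Hence $\|h\partial_{\alpha_n}+\partial_{\alpha_n}h-1\|\to0$ on $C^3$ and $C^4$.

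Let $e^{iz(\alpha)}$, with $z(\alpha)\in C^4$ small and selfadjoint, be the quotient of the two sides of the pentagon equation. With absolute constants,
\begin{gather*}
z(\alpha e^{i\beta})=z(\alpha)+\partial_\alpha\beta+O\big(\|\beta\|^2+\|\beta\|\,\|z(\alpha)\|\big),\\
\partial_\alpha z(\alpha)=O(\|z(\alpha)\|^2),\qquad\|\partial_\alpha-\partial_{\alpha'}\|=O(\|\alpha-\alpha'\|).
\end{gather*}
The first is the expansion of a product of five unitaries. The second expresses that the six pentagons and three naturality squares of the associahedron form a sphere. The third is immediate.

Replace $\alpha$ by $\alpha e^{-ihz(\alpha)}$. For almost all $n$ this at least halves $\|z(\alpha)\|$, as long as $\alpha$ stays within a small fixed distance of $\alpha_n$. The iteration therefore converges, with total displacement $O(\|z(\alpha_n)\|)$.

If $\alpha$ and $\alpha e^{i\beta}$ are both exact and close to $\alpha_n$, then $\partial_\alpha\beta=O(\|\beta\|^2)$. A gauge transformation by $e^{\pm ih\beta}\in C^2$ multiplies $\alpha$ by $e^{i\partial_\alpha h\beta+O(\|\beta\|^2)}$, so it at least halves $\|\beta\|$. The product of the successive gauge transformations converges. \qed

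With these associators the $\C_n$ are $C^*$-tensor categories with simple unit. To obtain duals we use an algebraic lemma; compare \cite{EP} for the braided case.

\begin{lem}\label{rigid}
Let $\C$ be a finite semisimple $\mathbb C$-linear monoidal category with simple unit. If for every simple $X$ there is a $Y$ with ${\bf1}\subset Y\o X$, then $\C$ is rigid.
\end{lem}

\Proof In this proof $N$ denotes the fusion rules of $\C$. Let $\sigma$ be the sum of the simple objects in the fusion ring. Left multiplication by $\sigma$ is a strictly positive matrix. Its Perron vector $\rho$ satisfies $\rho X=d(X)\rho$ for a positive character $d$. Right multiplication by $\sigma$ thus has strictly positive left and right eigenvectors, so it is a direct sum of irreducible matrices. Since every simple object is reached from $\bf1$, it is irreducible. Hence the hypothesis also holds with the factors reversed.

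A lax right module endofunctor $\Gamma$ of $\C$ consists of spaces $\Gamma_{be}=\C(e,\Gamma b)$ and an associative unital action of pairs $b\o c\to f$, $g\to e\o c$ by maps $\Gamma_{be}\to\Gamma_{fg}$. So these functors are the modules over an algebra $\cal A$, as in \cite{KK}, of dimension
\[
r=\sum_c\Big(\sum_{b,f}N_{bc}^f\Big)^2 .
\]
For simple $a$ the module $L_a=a\o-$ is simple. Indeed, for a submodule $\Gamma$ we have $\Gamma b\o c\subset\Gamma(b\o c)$. So $\gamma(b)=d(\Gamma b)/d(b)$ satisfies
\[
\gamma(b)\le\sum_f\frac{N_{bc}^fd(f)}{d(b)d(c)}\,\gamma(f).
\]
By the maximum principle $\gamma$ is constant, and $\gamma({\bf1})$ is $0$ or $d(a)$.

The $L_a$ are inequivalent, so $r\ge l:=\sum_a(\sum_{b,e}N_{ab}^e)^2$. Reversing the tensor product gives $l\ge r$. Thus ${\cal A}=\bigoplus\End(L_a)$ and every module is a sum of $L_a$'s. In particular the right adjoint of $L_a$ is isomorphic, as a module functor, to some $a'\o-$. The unit and counit of the adjunction make $a'$ a dual of $a$. The other dual exists by symmetry. \qed

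\section{Existence and uniqueness of the completion}

\begin{thm}\label{main}
(i) For every $\delta>0$ there is an $\eps>0$ such that every $\eps$-chunk has a $\delta$-completion.

(ii) There is a $\delta_0>0$ such that any two $\delta_0$-completions of a $\delta_0$-chunk are unitarily tensor equivalent.
\end{thm}

\Proof (i) It suffices to show, for our arbitrary sequence, that the $\C_n$ are $\delta_n$-completions with $\delta_n\to0$.

{\em Rigidity.} By the description of $\End_\D(R)$ and Lemma \ref{lift}(a), $R$ is represented in $\C_n$ by a sum of inequivalent simple objects indexed by $I_0$. Put $\nu(a)=\EE(1_a)$. By (\ref{state}), $\sum|\nu-\mu|\to0$. A function $f$ on the simple objects of $\C_n$ is a natural transformation, so (\ref{hs}) gives
\begin{equation}\label{f}
\EE(f_{R\o X})\approx\sum_a\nu(a)f(a),
\end{equation}
uniformly for simple $X$ and $|f|\le1$. Let $f$ be the indicator function of the support of $\nu$. Then $R\o X$ contains some $a$ with $\nu(a)>0$, and hence with ${\bf1}\subset\bar R\o a$. By Lemma \ref{rigid}, $\C_n$ is a unitary fusion category for almost all $n$.

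As $R$ is multiplicity free, $\EE$ is now the $\nu$-average of the normalized left partial traces over the objects $a$. Averaging (\ref{f}) over $X$ with weights $\tilde\mu(X)$ therefore gives $\sum|\tilde\mu-\nu|\to0$. Choose $I_*\subset I_0$ with $\mu(I_*)\to1$ on which $\nu/\mu$ and $\tilde\mu/\mu$ tend to $1$ uniformly.

{\em Multiplicities and dimensions.} The morphism $u=u_R\colon R\bx R\to\bigoplus H_{ab}^c\o c$ preserves the pair $(a,b)$. Lift it to contractions with the same property, by averaging. These are given by contractions $j\colon\C_n(c,a\o b)\to H_{ab}^c$, and we put $j=0$ outside $I_0$. Let
\[
w=\frac{d_ad_bd_c}{D^2},\qquad\tilde w=\frac{\nu(a)\nu(b)\tilde d_c}{\tilde d_a\tilde d_b}.
\]
We have $\|u-F\|_2\to0$ by Lemma \ref{cu}. So for any label preserving $A$ on $\bigoplus H_{ab}^c$, acting on the multiplicity spaces, (\ref{state}) gives
\[
\sum\tilde w\Tr(Ajj^*)=\EE^2(u^*Au)\approx\tau(F^*AF)\approx\sum w\Tr A .
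\]
This means that
\begin{equation}\label{w}
\sum\Tr|\tilde w\,jj^*-w|\to0 .
\end{equation}
In particular $\sum\tilde w\Tr(j^*j)\to1$. As $\sum\tilde w\dim\C_n(c,a\o b)\le1$, we obtain
\[
\tau(1-jj^*)\approx\sum\tilde w\Tr\big(jj^*(1-jj^*)\big)\le\sum\tilde w\Tr(1-j^*j)\to0 .
\]
Now (\ref{w}) shows that $\tilde w/w\to1$ on a set of triples of trace tending to $1$. On $I_*$ this ratio is $(1+o(1))(D/\tilde D)^{1/2}$. Hence $\tilde D/D\to1$, and $\tilde d_a/d_a\to1$ uniformly on $I_*$.

{\em The $6j$-symbols.} Suppressing multiplicity spaces, consider the morphism
\[
Z=F\circ u\circ(u\bx1)-u\circ(1\bx u)
\]
defined on $R\bx R\bx R$, where $F$ acts on the multiplicities. By (\ref{CE}) and (\ref{state}),
\[
\EE^3(Z^*\circ Z)=\lim\|F_{1234}F_{0134}F_{0123}-F_{0124}F_{0234}\|_2^2=0 .
\]
In $\C_n$, on the space $\C_n(x,(a\o b)\o c)$, the morphism $Z$ acts as $F(j\o j)-(j\o j)\tilde F$. This block has weight $\nu(a)\nu(b)\nu(c)\tilde d_x/\tilde d_a\tilde d_b\tilde d_c$ in $\EE^3$. For boundary labels in $I_*$ that is $1+o(1)$ times its weight in (\ref{tau}). The other boundary labels carry trace tending to $0$. Multiplying by $(j\o j)^*$ and using $\tau(1-jj^*)\to0$, we get
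\[
\|F-(j\o j)\tilde F(j\o j)^*\|_2\to0 .
\]
Restricting $j$ to $I_*$ and replacing it by its polar part changes it by $o(1)$ in $\|\ \|_2$. This proves (i).

(ii) Otherwise there is a sequence of chunks with $\eps_n\to0$, each having two inequivalent $\delta_n$-completions, where $\delta_n\to0$. Let $\tilde\C_n$ be either completion, and mark the constructions of Section 3 for its $0$-chunk by a tilde. Let $J$ denote the maps induced by $j$ on the graded spaces. By Definition \ref{compl}, $\|U_L-J\tilde U_LJ^*\|_2\to0$ for $L=R,\bar R$. Since $\|U_L\|_2\to1$, also $\Theta_L=J^*U_L-\tilde U_LJ^*$ tends to $0$ in $\|\ \|_2$.

Before choosing $K$, add $E(\Theta_L^*\Theta_L)$ and $1-jj^*$ to $e$, for both completions. Then $J^*$ is asymptotically isometric on $K[X]$. For words in labels from $I_0$ we may thus regard $K[X]$ as a subspace of $\bigoplus\tilde\C_n(x',x\o X)$. By induction with (\ref{B}), $J^*U_X-\tilde U_XJ^*$ is null for all such $X$. The weights in $E$ and $\tilde E$ agree up to factors $1+o(1)$ on $K$, which has almost full weight in both. Therefore
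\[
P(T)\approx K\tilde Q(T)K .
\]

Regard $T$ as a natural transformation $y\o X\to y\o X'$. Summing over $s$ in (\ref{E}) shows that $\tilde Q(T)$ is the $\tilde\mu$-average of the normalized left partial traces of the $T_y$. So $\tilde Q$ is a bimodule projection onto $\tilde\C_n(X,X')$, compatible with tensoring by identities. For a letter, $\tilde Q(1-K)$ is a scalar tending to $0$. Hence $\tilde Q(1-K)\approx0$ for words too.

It follows that $A\mapsto KAK$ and $\tilde Q$ are mutually inverse between the morphisms of $\prod\tilde\C_n$ and those of $\D$. They respect tensoring by identities. They respect composition because $\tilde Q(KAKBK)\approx A\tilde Q(K)B\approx AB$. Moreover $S$ generates $\tilde\C_n$: as $\tilde\mu(I_0)>1/2$, every $R\o X$ with $X$ simple contains an element of $I_0$.

We have obtained a tensor equivalence $\prod\tilde\C_n\simeq\prod\C_n$ given by completely positive maps $\End(S)\to B_n$. By Lemma \ref{lift} it comes from equivalences $\tilde\C_n\to\C_n$ that identify the tensor products and identify the associators up to $\approx$. By Lemma \ref{newton}, both completions are unitarily tensor equivalent to $\C_n$ for almost all $n$. This is a contradiction. \qed

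Applied to a $0$-chunk, part (ii) says that a unitary fusion category is determined by approximate values of a fixed proportion of its $6j$-symbols.

\section{Almost multiplicative unitaries and MPI's}

For a unitary fusion category $\C$ let ${\cal K}=\bigoplus\C(c,a\o b)$, and let $W_\C$ be $\tilde F^*$ extended by zero to ${\cal K}\o{\cal K}$. This is an MPI by the last construction in \cite[Section 6]{BSz}. Since $\tilde F''$ is invertible, its two legs consist of all operators preserving $a$, and all operators preserving $b$. They are selfadjoint. So $W_\C$ is regular and its legs are weak $C^*$-Hopf algebras in duality \cite[Proposition 4.2, Theorem 4.5]{BSz}.

Now let $V=\sum_iA_i\o B_i$ act on $H\o H$, where $\dim H=N$. Its {\em partial transpose} is $\sum A_i\o B_i^t$. Its {\em realignment} is the operator $Y\mapsto\sum\Tr(A_iY)B_i$ on the Hilbert--Schmidt space. For a single label of weight $N$ all traces (\ref{tau}) are normalized. Theorem \ref{main} with $F=V^*$ gives

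\begin{cor}\label{one}
For every $\delta>0$ there is an $\eps>0$, independent of $N$, with the following property. Let $V$ be unitary with $\|V_{23}V_{12}-V_{12}V_{13}V_{23}\|_2\le\eps$, and let its partial transpose and its realignment have normalized trace norms at least $1-\eps$. Then there are a unitary fusion category $\C$, a simple object $X$ and a partial isometry $j\colon\C(X,X\o X)\to H$ such that
\[
|\tilde d_X/N-1|\le\delta,\qquad|\tilde D/N^2-1|\le\delta,\qquad\|V-(j\o j)W_\C(j\o j)^*\|_2\le\delta .
\]
\end{cor}

Partial isometries cannot be avoided here. Let $H=\ell^2(\mathbb F_q\setminus\{0,1\})$ and consider the pentagon map of \cite{KS},
\[
(x,y)\mapsto\Big(xy,\ \frac{(1-x)y}{1-xy}\Big),\qquad xy\ne1 .
\]
It defines a partial permutation matrix $F_q$. Let $V_q^*$ be any extension of it to a permutation matrix.

\begin{prop}
The $V_q$ satisfy the hypotheses of Corollary \ref{one} with $\eps=O(q^{-1/2})$. If $W_q$ are multiplicative unitaries on spaces ${\cal K}_q$ of dimension $o(q^2)$ and $j_q\colon{\cal K}_q\to H$ are contractions, then
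\[
\liminf_q\|V_q-(j_q\o j_q)W_q(j_q\o j_q)^*\|_2\ge1 .
\]
\end{prop}

\Proof Attach the ratio $(p_j-p_i)/(p_k-p_i)$ to a triangle $(ijk)$ of distinct points on the affine line. Then $F_q$ maps the ratios of $(012),(023)$ to those of $(013),(123)$. So the pentagon equation holds on configurations of five distinct points, which form a proportion $1-O(1/q)$ of the basis. Any two of the four ratios determine four points up to affine maps. Hence $F_q'$ and $F_q''$ are partial permutation matrices of rank $(q-2)(q-3)$. Since $\|V_q^*-F_q\|_2=O(q^{-1/2})$, the first claim follows.

The legs of $W_q$ are dual Hopf algebras of some dimension $m$ \cite{BaSk}. Their Heisenberg double is the algebra of $m\times m$ matrices and acts on ${\cal K}_q$, so $m\le\dim{\cal K}_q$. The realignment of $W'=(j_q\o j_q)W_q(j_q\o j_q)^*$ has rank at most $m$, hence normalized trace norm at most $\sqrt m/N$. As $\|F_q''\|=1$, we get $|\tau(F_qW')|\le\sqrt m/N\to0$. Thus $V_q$ and $W'$ are asymptotically orthogonal. \qed

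The completion in this example is the representation category of the group $\mathbb F_q\rtimes\mathbb F_q^\times$. The given label is its irreducible representation of dimension $q-1$. Its $q-1$ characters, the unit among them, are absent from the data and are supplied by the completion.

\end{document}
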